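\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\, {\rm d}}

\begin{document}

\title[Market games with infinite dimensional cores]
{Values of market games with infinite dimensional cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A12, 46N10; Secondary 43A07, 46E15, 52A07}
\keywords{Aumann-Shapley value, market game, measure-based value, core,
Kantorovich-Rubinstein space, Lipschitz functions, amenability}

\begin{abstract}
We prove that there is no value, in the sense of Aumann and Shapley, on the
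space spanned by the nonatomic market games. The existence theorems of Hart and
Mertens for nondifferentiable markets therefore cannot be extended from finite
dimensional cores to arbitrary ones. For measure-based values we locate the
threshold: the exact market games whose cores are compact in $L_p(\lambda)$
span a space that carries a $\lambda$-value if and only if $p = \infty$. The
impossibility proof uses the duality between the Kantorovich-Rubinstein space
and the space of Lipschitz functions to obtain two Lipschitz utility functions
on a space of prices, and then realizes these functions, approximately, as
marginal contributions in market games. The result applies already to Leontief
markets with countably many commodities.
\end{abstract}

\maketitle

\section{Introduction}

A central achievement of cooperative game theory is the {\it value equivalence
theorem} of Aumann and Shapley \cite{as}. A {\it value} is a rule that divides
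the total worth of each game in a given class among a continuum of players, and
that does so linearly, symmetrically, and monotonically. The theorem says that
on the games generated by differentiable markets such a rule exists and selects
the only member of the core, the competitive payoff distribution.

Without differentiability the core may be large, and it is no longer clear that
a value exists. The standard example is the glove market
$v(S) = \min(\mu_1(S), \ldots, \mu_n(S))$. Hart \cite{hart77} showed that the
asymptotic value of a market game can exist only if the core has a center of
symmetry, which already fails for a typical glove market with $n = 3$. Two
remedies were found. Hart \cite{hart80} fixed a population measure $\lambda$,
required symmetry only under the maps that preserve $\lambda$, and obtained a
{\it measure-based value} by averaging against a Gaussian distribution. Mertens
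\cite{mertens, mertens2} kept the full symmetry axiom and obtained a value by
averaging against a Cauchy distribution. Neyman \cite{neyman01} later
constructed a value on a very general space of functions of finitely many
measures, and Haimanko \cite{haimanko} and Edhan \cite{edhan} axiomatized the
Mertens value on classes of markets. (See \cite{neyman02} for a survey.)

These existence theorems reach markets with finitely many commodities, whose
cores are finite dimensional. Games built from infinitely many measures were
treated by Milchtaich \cite{milchtaich}, but under a differentiability
hypothesis. This leaves open whether there is a value on the space spanned by
{\it all} market games, a class that includes the glove markets
$\inf_n \mu_n(S)$ with $(\mu_n)$ a relatively compact sequence of nonatomic
probability measures. We know of no earlier answer, for values or for
measure-based values. Every such game is a uniform limit of finite glove
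markets, so one might hope to pass to a limit. Vitale's theorem \cite{vitale}
that the Steiner point has no continuous extension to Hilbert space warns
against expecting convergence. But it does not decide the matter, since the
axioms ask for no continuity under uniform limits, and generalized limits are
always available.

The present paper answers the question in the negative. Let $\M_p$ be the span
of the games $v_C(S) = \min_{\mu \in C} \int_S \mu \dd\lambda$, where $C$ is a
compact convex set of probability densities in $L_p(\lambda)$. Our main result,
proved in Section 4.4, is that for $p < \infty$ there is not even a
measure-based value on $\M_p$. It assumes no continuity and no formula for the
value. In Section 5 we show that the restriction on $p$ is sharp, by
constructing a measure-based value on $\M_\infty$. In Section 6 we deduce that
there is no value on the market games.

One step of our proof parallels the work of Ok and Weaver \cite{ow} on expected utility.
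They encode a hypothesis about lotteries as a convex subset of the
Kantorovich-Rubinstein space, or of a finite direct sum of copies of it, and
separate. Since the dual is a space of Lipschitz functions, what comes out is a
family of Lipschitz utility functions. We argue similarly with lotteries over prices. A
free group of relabelings of the players moves every such lottery by a definite
amount in the Wasserstein metric, and separation turns this fact into two
Lipschitz utilities whose total is raised by relabeling (Section 4.1). The
Lipschitz property is then what allows us to build these utilities into markets.
A small Lipschitz perturbation of a uniformly convex pricing problem changes the
optimal value by about the perturbation evaluated at the optimal price (Section
4.3). From the resulting games we assemble a monotone game in which the axioms
force some coalition to receive a negative payoff.

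Two difficulties are specific to markets. First, the core of a market game is
norm compact, and our group leaves no nontrivial compact set of prices
invariant. We use a compact set that is nearly invariant instead (Section 4.2).
Second, a value might attend only to situations in which the optimal price is
almost uniform, where relabeling does nothing. We exclude this by applying the
efficiency axiom to the median of five identical markets.

Some other ingredients have a history. The connection between amenability and
invariant means on Hilbert spheres is due to Bekka \cite{bekka} and Pestov
\cite{pestov}, and transportation criteria for amenability were developed by
Schneider and Thom \cite{st} and Rosendal \cite{rosendal}. The use of the Mazur
map to pass between $L_p$ and $L_2$ follows \cite{bfgm}. The lexicographic
selections of Section 5 are familiar in finite dimensions; see \cite{ziv}.

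\section{Preliminaries on Kantorovich-Rubinstein theory}

\subsection{The duality}
Let $X = (X,d)$ be a bounded separable metric space with base point $o$. For
Borel probability measures $P$ and $Q$ on $X$, the Wasserstein distance
$W_1(P,Q)$ is the infimum of the integrals of $d$ against the couplings of $P$
and $Q$. The space ${\rm KR}(X)$ consists of the signed measures $\alpha(P-Q)$
with $\alpha \geq 0$, normed by $\|\alpha(P-Q)\|_{\rm KR} = \alpha W_1(P,Q)$.
The space ${\rm Lip}_0(X)$ consists of the real Lipschitz functions that vanish
at $o$, normed by the Lipschitz number. We use the following fact, which is
found in \cite[Section 2.2]{ow} and rests on \cite[Theorem 3.3]{weaver}.
\bigskip

\noindent {\bf The duality theorem.}
{\it Under the pairing given by integration, the dual of the $\ell_1$-sum of $n$
copies of ${\rm KR}(X)$ is isometrically the $\ell_\infty$-sum of $n$ copies of
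${\rm Lip}_0(X)$.}

\subsection{From lotteries to Lipschitz utilities}
We write $gP$ for the image of a measure $P$ under a map $g$.

\begin{lemma}\label{separation}
Let $g_1, \ldots, g_n$ be isometries of $X$ that fix $o$, and let
$r: X \to [0,\infty)$ vanish exactly at $o$. Suppose that
\begin{equation*}
\sum_{i=1}^n W_1(g_iP, P) \geq \int_X r \dd P
\end{equation*}
for every finitely supported probability measure $P$. Then there are 1-Lipschitz
functions $u_1, \ldots, u_n \in {\rm Lip}_0(X)$ such that
\begin{equation*}
\sum_{i=1}^n \big(u_i(g_iy) - u_i(y)\big) \geq r(y)\quad\mbox{for every }y \in X.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $X \neq \{o\}$. Consider the set of all $n$-tuples
$(g_i\nu - \nu)_{i=1}^n$, where $\nu$ is a finitely supported positive measure
with $\int r \dd\nu = 1$. This is a convex subset of the $\ell_1$-sum of $n$
copies of ${\rm KR}(X)$. Applying the hypothesis to $\nu/\nu(X)$ shows that it
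misses the open unit ball. Hence some linear functional of norm one is at least
$1$ on it, and by the duality theorem this functional is given by 1-Lipschitz
functions $u_1, \ldots, u_n$. For $y \neq o$, take $\nu = \delta_y/r(y)$. For
$y = o$ there is nothing to prove.
\end{proof}

\section{Preliminaries on value theory}

\subsection{Values and measure-based values}
The set of players is an uncountable standard Borel space $I$, and
{\it coalitions} are its Borel subsets. A {\it game} is a real function $v$ on
the coalitions with $v(\emptyset) = 0$. It is {\it monotone} if $S \subseteq T$
implies $v(S) \leq v(T)$. A coalition $N$ is {\it null} for $v$ if
$v(S) = v(S \setminus N)$ for all $S$. An {\it automorphism} is a Borel
bijection $\theta$ of $I$, and it acts on games by
$(\theta_*v)(S) = v(\theta S)$. We write ${\rm FA}$ for the space of bounded
finitely additive games.

Let $\mathcal{Q}$ be a linear space of differences of monotone games. A linear
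map $\varphi: \mathcal{Q} \to {\rm FA}$ is {\it positive} if $\varphi v$ is
monotone whenever $v$ is, and {\it efficient} if $\varphi v(I) = v(I)$ for all
$v$. Fix a nonatomic Borel probability measure $\lambda$ on $I$.

\begin{defi}
If $\mathcal{Q}$ is invariant under all automorphisms, a {\it value} on
$\mathcal{Q}$ is a positive efficient linear map $\varphi$ such that
$\varphi\theta_* = \theta_*\varphi$ for every automorphism $\theta$. If
$\mathcal{Q}$ is invariant under the automorphisms that preserve $\lambda$, a
{\it $\lambda$-value} on $\mathcal{Q}$ is a positive efficient linear map
$\varphi$ that commutes with those automorphisms and satisfies
$\varphi v(N) = 0$ whenever $N$ is null for $v$.
\end{defi}

The first notion is that of \cite{as}, and the second is the axiomatic form of a
measure-based value (cf.\ \cite{hart80, monderer86}). The condition on null
coalitions rules out the equal division $v \mapsto v(I)\lambda$. For values it
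is automatic, as we recall in Section 6. Any two nonatomic standard probability
spaces are Borel isomorphic by a measure preserving map
\cite[Theorem 17.41]{kechris}, so we are free to choose a model of
$(I,\lambda)$.

\subsection{Exact market games}
For $1 \leq p \leq \infty$, let $\K_p$ be the family of nonempty, convex, norm
compact sets $C \subseteq L_p(\lambda)$ whose members are nonnegative and have a
common integral. For $C \in \K_p$ put
\begin{equation*}
v_C(f) := \min_{\mu \in C} \int_I f\mu \dd\lambda, \qquad f \in L_\infty(\lambda),
\end{equation*}
and let $\M_p$ be the linear span of these functions. Since
$v_C + v_D = v_{C+D}$, each $w \in \M_p$ has the form $v_C - v_D$. It satisfies
$w(\alpha f + s) = \alpha w(f) + sw(1)$ for $\alpha \geq 0$ and $s \in \R$. Note
that $\M_q \subseteq \M_p$ when $p \leq q$.

We regard $w \in \M_p$ as a game by setting $w(S) := w(1_S)$. No information is
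lost in this way. Indeed, $w$ is weak* continuous on bounded sets, because the
sets in $\K_p$ are compact in $L_1$. Moreover, whenever
$0 \leq f \leq f' \leq 1$ there are coalitions $S_n \subseteq S_n'$ whose
indicators converge weak* to $f$ and $f'$.\footnote{If $\lambda$ is Lebesgue
measure on $[0,1]$, let $S_n$ consist of those $i$ for which the fractional part
of $ni$ is less than $f(i)$, and define $S_n'$ likewise.} So the game determines
the function, and the game is monotone iff the function is nondecreasing. The
same approximation and the separation theorem show that $C$ is the {\it core} of
$v_C$, that is, the set of $\nu \in {\rm FA}$ with $\nu \geq v_C$ and
$\nu(I) = v_C(I)$. We call $v_C$ an {\it exact market game}; the markets behind
it are described in Section 6. If $\theta$ preserves $\lambda$, then
$(\theta_*w)(f) = w(f \circ \theta^{-1})$, and $\theta_*$ preserves $\M_p$.

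\subsection{Two lemmas on composite games}
For a coalition $N$, let $\M_p^N$ be the span of those $v_C$, $C \in \K_p$, for
which every member of $C$ vanishes on $N$. Thus $N$ is null for every game in
$\M_p^N$, and $\M_p^\emptyset = \M_p$. The first lemma is a version of the
standard composition rule for differences of convex functions \cite{hartman}.

\begin{lemma}\label{closure}
Let $z_1, \ldots, z_m \in \M_p^N$ satisfy $z_j(1) = 0$. Let
$T \subseteq L_p(\lambda) \times \R^m$ be a nonempty relatively compact set of
pairs $(\mu,c)$ in which the functions $\mu$ are nonnegative, vanish on $N$, and
have a common integral. Then
\begin{equation*}
w(f) := \inf_{(\mu,c) \in T}\Big(\int_I f\mu \dd\lambda + \sum_j c_jz_j(f)\Big)
\end{equation*}
defines an element of $\M_p^N$.
\end{lemma}

\begin{proof}
Write $z_j = v_{C_j} - v_{D_j}$, where the members of $C_j$ and $D_j$ vanish on
$N$ and all have the same integral. Let $L$ bound all the numbers $|c_j|$. Then
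$w + L\sum_j (v_{C_j} + v_{D_j}) = v_C$, where $C$ is the closed convex hull of
the functions
\begin{equation*}
\mu + \sum_j \big((L + c_j)\mu_j + (L - c_j)\nu_j\big),\qquad
(\mu,c) \in T,\ \mu_j \in C_j,\ \nu_j \in D_j.
\end{equation*}
These functions are nonnegative, vanish on $N$, have a common integral, and form
a relatively compact set. So $C \in \K_p$.
\end{proof}

Taking $\mu = 0$, we see that if $z \in \M_p^N$ and $z(1) = 0$, then
$z^+ := \max(z,0)$ belongs to $\M_p^N$. Hence so do the maximum and the minimum
of any two games in $\M_p^N$ that agree at $1$.

The second lemma localizes the positivity axiom. It is akin to the Milnor
condition of \cite{monderer90}, but the games involved need not have bounded
marginal contributions.

\begin{lemma}\label{local}
Let $\varphi$ be a $\lambda$-value on $\M_p$, let $x \in \M_p$ be monotone, and
let $z = (z_1, \ldots, z_m)$ with $z_j \in \M_p^N$. Suppose that
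$\Phi: \R \times \R^m \to \R$ is Lipschitz, that $w := \Phi(x,z)$ belongs to
$\M_p$, and that $s \mapsto \Phi(s,z(f))$ is nondecreasing for every $f$. Then
$\varphi w(N) \geq 0$.
\end{lemma}

\begin{proof}
Write $z_j = v_{C_j} - v_{D_j}$ with the members of $C_j$ and $D_j$ vanishing on
$N$. Put $v := L\sum_j (v_{C_j} + v_{D_j})$, where $L$ is the Lipschitz number
of $\Phi$ for the $\ell_1$ norm. If $f \leq f'$, then
\begin{equation*}
w(f') \geq \Phi(x(f), z(f')) \geq w(f) - L\sum_j |z_j(f') - z_j(f)|
\geq w(f) - \big(v(f') - v(f)\big).
\end{equation*}
So $w + v$ is monotone, and $\varphi(w + v)(N) \geq 0$. Since $N$ is null for
$v$, we have $\varphi v(N) = 0$.
\end{proof}

\section{Exact market games without a value}

Throughout Sections 4.1--4.3 we fix $p$ with $2 \leq p < \infty$.

\subsection{Two Lipschitz utilities}
Let $\Gamma$ be the free group on two generators $a$ and $b$, with identity $e$
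and word length $|\cdot|$. Let $\Omega := \{-1,1\}^\Gamma$, with the uniform
product measure $\Pb$. The group acts on $\Omega$ by
$(g\omega)_k = \omega_{g^{-1}k}$, preserving $\Pb$, and on functions by
$(gh)(\omega) = h(g^{-1}\omega)$. Let $Y$ be the space of sequences
$y = (y_n)_{n \in \mathbb{Z}}$ of mean zero functions in $L_p(\Pb)$ for which
\begin{equation*}
\|y\| := \Big(\sum_n \|y_n\|_p^p\Big)^{1/p} < \infty.
\end{equation*}
Then $\Gamma$ acts coordinatewise on $Y$ by linear isometries. Let $X$ be the
closed unit ball of $Y$, with base point $0$. Prices will be represented by
points of $X$.

\begin{prop}\label{utilities}
Let $\kappa := 2^{1-p}/p$. There are 1-Lipschitz functions
$u_a, u_b \in {\rm Lip}_0(X)$ such that
\begin{equation*}
\sum_{g \in \{a,b\}} \big(u_g(gy) - u_g(y)\big) \geq \kappa\|y\|^p
\quad\mbox{for every }y \in X.
\end{equation*}
\end{prop}

\begin{proof}
By Lemma \ref{separation}, it is enough to show that
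\begin{equation}\label{lottery}
W_1(aP,P) + W_1(bP,P) \geq \kappa\int_X \|y\|^p \dd P
\end{equation}
for every finitely supported probability measure $P$ on $X$.

We first pass to Hilbert space. Let $M(s) := {\rm sgn}(s)|s|^{p/2}$, so that
\begin{equation*}
2^{1-p/2}|s - s'|^{p/2} \leq |M(s) - M(s')| \leq
\frac{p}{2}\max(|s|,|s'|)^{p/2-1}|s - s'|
\end{equation*}
for real $s$ and $s'$. For $y \in X$ define
$\xi(y) := (M(y_n) - \int M(y_n) \dd\Pb)_n$, an element of
$\ell_2(\mathbb{Z}; L_2(\Pb))$ of norm at most $1$. The upper estimate and
H\"older's inequality give $\|\xi(y) - \xi(y')\|_2 \leq p\|y - y'\|$. If $y_n'$
is an independent copy of $y_n$, the lower estimate and Jensen's inequality give
\begin{equation*}
{\rm Var}\, M(y_n) = \tfrac{1}{2}\E|M(y_n) - M(y_n')|^2 \geq
2^{1-p}\E|y_n - y_n'|^p \geq 2^{1-p}\|y_n\|_p^p.
\end{equation*}
Thus $\|\xi(y)\|_2^2 \geq 2^{1-p}\|y\|^p$.

Let $\mathcal{F}$ be the set of nonempty finite subsets of $\Gamma$. The
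functions $\chi_F(\omega) := \prod_{k \in F}\omega_k$, $F \in \mathcal{F}$, form
an orthonormal basis of the mean zero part of $L_2(\Pb)$, and
$g\chi_F = \chi_{gF}$. Define nonnegative elements of $\ell_1(\mathcal{F})$ by
\begin{equation*}
\sigma_y(F) := \sum_n \langle \xi(y)_n, \chi_F\rangle^2\qquad\mbox{and}\qquad
\sigma_P := \int_X \sigma_y \, P({\rm d}y).
\end{equation*}
Then $\|\sigma_P\|_1 \geq 2^{1-p}\int \|y\|^p \dd P$ and
$\sigma_{gP}(gF) = \sigma_P(F)$. By the Cauchy-Schwarz inequality,
$\|\sigma_y - \sigma_{y'}\|_1 \leq 2\|\xi(y) - \xi(y')\|_2 \leq 2p\|y - y'\|$.
Integrating against couplings of $gP$ and $P$, we obtain
\begin{equation}\label{transport}
\sum_{F \in \mathcal{F}} |\sigma_P(F) - \sigma_P(gF)| \leq 2p\,W_1(gP,P).
\end{equation}

Since $\Gamma$ is torsion free, it acts freely on $\mathcal{F}$. So each
component of the graph on $\mathcal{F}$ with edges $\{F,aF\}$ and $\{F,bF\}$ is
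a 4-regular tree. Choose a root in each component. Every vertex then has at
least three children and at most one parent, so the sum over all edges of
$\sigma_P(\mbox{parent}) - \sigma_P(\mbox{child})$ is at least
$2\|\sigma_P\|_1$. Adding (\ref{transport}) for $g = a$ and $g = b$ now gives
(\ref{lottery}).
\end{proof}

\subsection{A nearly invariant compact set of prices}
For $n \in \mathbb{Z}$, let $\E_n$ be the conditional expectation on $\Omega$
given the coordinates $\omega_k$ with $|k| < n$. For $n \leq 0$ this is the
ordinary expectation. Let $\beta > 1$ be a parameter, to be chosen close to $1$,
and put $\alpha_n := (\beta - 1)\beta^{n-1}$, so that
$\sum_{n \leq m}\alpha_n = \beta^m$. Define
\begin{equation*}
\Lambda h := \tfrac{1}{9}\big(\alpha_n^{1/p}(h - \E_nh)\big)_{n \in \mathbb{Z}}
\end{equation*}
on the linear space $\mathcal{D}$ of those $h \in L_p(\Pb)$ for which this
sequence lies in $Y$. Thus
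\begin{equation}\label{norm}
(9\|\Lambda h\|)^p = \|h - \E_0h\|_p^p + \sum_{n \geq 1}\alpha_n\|h - \E_nh\|_p^p.
\end{equation}
Let $\mathcal{P}$ be the convex set of probability densities in $\mathcal{D}$,
and let
\begin{equation*}
K := \{\mu \in \mathcal{P}: \|\Lambda\mu\| \leq 1\}.
\end{equation*}
Write $\Omega_\pm := \{\omega: \omega_e = \pm 1\}$, and let $K_\pm$ be the set
of members of $K$ that vanish off $\Omega_\pm$.

\begin{lemma}\label{prices}
(a) The sets $K$, $K_+$, and $K_-$ are nonempty, convex, and compact in
$L_p(\Pb)$.

(b) If $\mu \in K$ and $\|\Lambda\mu\| \leq \frac{1}{18}$, then
$\mu = m_+\mu_+ + m_-\mu_-$ with $\mu_\pm \in K_\pm$, $m_\pm \geq \frac{1}{4}$,
and $m_+ + m_- = 1$.

(c) If $|g| = 1$ and $h \in \mathcal{D}$, then $gh \in \mathcal{D}$ and
$\|\Lambda gh - g\Lambda h\| \leq \eta\|\Lambda h\|$, where
$\eta := 8(\beta - 1)^{1/p}$.
\end{lemma}

\begin{proof}
We begin with (b). By (\ref{norm}), $\|\mu - 1\|_p \leq \frac{1}{2}$. So the
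masses $m_\pm := \int_{\Omega_\pm}\mu \dd\Pb$ are at least $\frac{1}{4}$, and
the densities $\mu_\pm := 1_{\Omega_\pm}\mu/m_\pm$ satisfy
$\|\mu_\pm - 1\|_p \leq 7$. For $n \geq 1$ the operator $\E_n$ commutes with
multiplication by $1_{\Omega_\pm}$, whence
$\|\mu_\pm - \E_n\mu_\pm\|_p \leq 4\|\mu - \E_n\mu\|_p$. Therefore
$(9\|\Lambda\mu_\pm\|)^p \leq 7^p + 2^p \leq 9^p$.

For (a), note that $1 \in K$, so that $K_\pm \neq \emptyset$ by (b). Convexity is
clear. By (\ref{norm}), the function $\|\Lambda \cdot\|$ is lower semicontinuous
on $L_p$, so the three sets are closed. They are bounded, and the finite rank
operators $\E_n$ converge to the identity uniformly on them because
$\alpha_n \to \infty$. So they are compact.

To prove (c), put $d_m := \E_{m+1}h - \E_mh$. The map that takes a function to
its sequence of martingale differences has norm at most $1$ from $L_2$ to
$\ell_2(L_2)$ and at most $2$ from $L_\infty$ to $\ell_\infty(L_\infty)$. By the
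Riesz-Thorin theorem, applied to $h - \E_nh$, we get
$\sum_{m \geq n}\|d_m\|_p^p \leq 2^p\|h - \E_nh\|_p^p$. Multiplying by
$\alpha_n$ and summing over $n$ yields
\begin{equation}\label{differences}
\sum_m \beta^m\|d_m\|_p^p \leq (18\|\Lambda h\|)^p.
\end{equation}
Now $\E_n' := g^{-1}\E_ng$ is the conditional expectation given the coordinates
$\omega_k$ with $|gk| < n$. Its $\sigma$-field lies between those of $\E_{n-1}$
and $\E_{n+1}$, so $(\E_n - \E_n')h = (\E_n - \E_n')(d_{n-1} + d_n)$. The $n$th
coordinate of $\Lambda gh - g\Lambda h$ is
$\frac{1}{9}\alpha_n^{1/p}g(\E_n - \E_n')h$, and its norm is therefore at most
$\frac{2}{9}\alpha_n^{1/p}(\|d_{n-1}\|_p + \|d_n\|_p)$. Both
$\sum_n \alpha_n\|d_{n-1}\|_p^p$ and $\sum_n \alpha_n\|d_n\|_p^p$ are at most
$\beta - 1$ times the left side of (\ref{differences}), and (c) follows.
\end{proof}

\subsection{Optimal prices}
For $t \geq 0$ and $h \in L_\infty(\Pb)$, consider the problem of minimizing
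\begin{equation*}
J_{t,h}(\mu) := 5\int_\Omega h\mu \dd\Pb + t\|\Lambda\mu\|^p
\end{equation*}
over $K$. A minimizer exists by compactness and lower semicontinuity.
Clarkson's inequality says that
$\|\frac{y+y'}{2}\|^p + \|\frac{y-y'}{2}\|^p \leq \frac{1}{2}(\|y\|^p + \|y'\|^p)$
on $Y$. Comparing $\mu$ with $\frac{\mu + \nu}{2}$, we deduce that if $\mu$
minimizes $J_{t,h}$ over any convex subset of $\mathcal{P}$, then
\begin{equation}\label{growth}
J_{t,h}(\nu) \geq J_{t,h}(\mu) + 2^{1-p}t\|\Lambda(\nu - \mu)\|^p
\end{equation}
for every $\nu$ in that subset. In particular, for $t > 0$ the minimizer $\mu$
over $K$ is unique. We denote the point $\Lambda\mu \in X$ by $y(t,h)$.

The next three lemmas say that $y(t,h)$ is far from $0$ when $h$ distinguishes
the two halves of $\Omega$, that it is nearly equivariant, and that any
Lipschitz function of it can be read off from optimal values. Write
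$\ell_\pm(h) := \min_{\mu \in K_\pm}\int h\mu \dd\Pb$.

\begin{lemma}\label{far}
If $|\ell_+(h) - \ell_-(h)| \geq t > 0$, then $\|y(t,h)\| > \frac{1}{18}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the minimizer and put $\ell := \min(\ell_+(h), \ell_-(h))$. Since
$K_\pm \subseteq K$, we have $J_{t,h}(\mu) \leq 5\ell + t$. If
$\|\Lambda\mu\| \leq \frac{1}{18}$, then Lemma \ref{prices}(b) gives
$\int h\mu \dd\Pb \geq \ell + t/4$. This would make
$J_{t,h}(\mu) \geq 5\ell + 5t/4$, a contradiction.
\end{proof}

\begin{lemma}\label{equivariant}
Let $\delta > 0$. If $\beta$ is sufficiently close to $1$, then
\begin{equation*}
\|y(t,gh) - g\,y(t,h)\| \leq \delta
\end{equation*}
for all $t > 0$, $h \in L_\infty(\Pb)$, and $g \in \{a,b\}$.
\end{lemma}

\begin{proof}
Assume $\eta < 1$, and write $\Theta(\nu) := \|\Lambda\nu\|^p$,
$\Theta'(\nu) := \|\Lambda g\nu\|^p$, and $L(\nu) := 5\int h\nu \dd\Pb$. By
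Lemma \ref{prices}(c), $\mathcal{P}$ is invariant under $\Gamma$ and
$(1-\eta)^p\Theta \leq \Theta' \leq (1+\eta)^p\Theta$ on $\mathcal{D}$. Let
$\mu$ and $g\mu'$ be the minimizers over $K$ of $J_{t,h}$ and $J_{t,gh}$. Thus
$\mu$ minimizes $L + t\Theta$ on $\mathcal{P}$ subject to $\Theta \leq 1$, and
$\mu'$ minimizes $L + t\Theta'$ on $\mathcal{P}$ subject to $\Theta' \leq 1$. We
have $\|\Lambda\mu'\| \leq (1-\eta)^{-1}$, so at both $\mu$ and $\mu'$
\begin{equation*}
|\Theta - \Theta'| \leq \zeta := \frac{(1+\eta)^p - 1}{(1-\eta)^p}.
\end{equation*}

Both constraints hold strictly at the density $1$. By the Lagrange multiplier
theorem for convex programs, there are $s, s' \geq t$ such that $\mu$ minimizes
$L + s\Theta$ and $\mu'$ minimizes $L + s'\Theta'$ on all of $\mathcal{P}$.
Moreover, $\Theta(\mu) = 1$ if $s > t$, and $\Theta'(\mu') = 1$ if $s' > t$.
Apply (\ref{growth}) to each of these two problems and add. The terms involving
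$L$ cancel, and we find
\begin{eqnarray*}
2^{1-p}(s\Theta + s'\Theta')(\mu - \mu')
&\leq& s\big(\Theta(\mu') - \Theta(\mu)\big) + s'\big(\Theta'(\mu) - \Theta'(\mu')\big)\\
&\leq& (s - s')\big(\Theta'(\mu') - \Theta(\mu)\big) + (s + s')\zeta.
\end{eqnarray*}
If $s > s'$ then $\Theta(\mu) = 1 \geq \Theta'(\mu')$, and if $s < s'$ then
$\Theta'(\mu') = 1 \geq \Theta(\mu)$. So the first term in the last line is
never positive. It follows that $2^{1-p}(1-\eta)^p\Theta(\mu - \mu') \leq \zeta$,
and hence
\begin{equation*}
\|\Lambda g\mu' - g\Lambda\mu\| \leq \|\Lambda g\mu' - g\Lambda\mu'\| +
\|\Lambda(\mu' - \mu)\| \leq \frac{\eta + 2\zeta^{1/p}}{1 - \eta}.
\end{equation*}
This bound depends only on $p$ and $\beta$, and it tends to $0$ as
$\beta \to 1$.
\end{proof}

\begin{lemma}\label{envelope}
Let $\delta > 0$, let $\epsilon := 2^{1-p}\delta^{p-1}$, and let
$u \in {\rm Lip}_0(X)$ be 1-Lipschitz. For $t \geq 0$ define
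\begin{equation*}
\Delta_u(t,h) := \frac{1}{\epsilon}\Big(\inf_{\nu \in K}\big(J_{t,h}(\nu) +
\epsilon t\,u(\Lambda\nu)\big) - \min_{\nu \in K}J_{t,h}(\nu)\Big).
\end{equation*}
Then $|\Delta_u(t,h)| \leq t$, and for $t > 0$
\begin{equation*}
u(y(t,h)) - \delta \leq \frac{\Delta_u(t,h)}{t} \leq u(y(t,h)).
\end{equation*}
\end{lemma}

\begin{proof}
The first assertion holds because $|u| \leq 1$ on $X$. Let $\mu$ minimize
$J_{t,h}$ over $K$ and put $y := \Lambda\mu$. Taking $\nu = \mu$ gives the upper
bound. For the lower bound, let $\nu \in K$ and $r := \|\Lambda\nu - y\|$. By
(\ref{growth}) and the Lipschitz property of $u$,
\begin{equation*}
J_{t,h}(\nu) + \epsilon t\,u(\Lambda\nu) - J_{t,h}(\mu) \geq
\epsilon t\,u(y) + t(2^{1-p}r^p - \epsilon r).
\end{equation*}
The quantity $2^{1-p}r^p - \epsilon r$ is nonnegative if $r \geq \delta$, and it
is at least $-\epsilon\delta$ if $r \leq \delta$.
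\end{proof}

\subsection{The impossibility theorem}
We can now prove our main result.

\begin{theo}\label{main}
If $1 \leq p < \infty$, then there is no $\lambda$-value on $\M_p$.
\end{theo}

\begin{proof}
The spaces $\M_p$ decrease with $p$, so we may assume $p \geq 2$. Suppose that
$\varphi$ is a $\lambda$-value on $\M_p$. Take $\kappa$, $u_a$, and $u_b$ from
Proposition \ref{utilities}; they do not depend on $\beta$. Put
$\gamma := \kappa\, 18^{-p}$ and $\delta := \gamma/500$, and choose $\beta$ as
in Lemma \ref{equivariant}.

We first set up five identical markets. Let
$\Omega' := \{-1,1\}^{\Gamma \setminus \{e\}}$, and take
$I = \{0,1,2,3,4\} \times \Omega'$ with the uniform product measure $\lambda$.
Write $I_j := \{j\} \times \Omega'$. We identify $B := I_3 \cup I_4$ with
$\Omega$, so that $I_3 = \Omega_+$ and $I_4 = \Omega_-$, and we write $f_B$ for
the restriction of $f$ to $B$. Changing the sign of $\omega_e$ commutes with
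every $\E_n$, so it interchanges $K_+$ and $K_-$. These two sets therefore
correspond to one and the same compact convex set $K'$ of probability densities
on $\Omega'$. Define
\begin{equation*}
x_j(f) := \min_{\nu \in K'}\int_{\Omega'} f(j,\cdot)\,\nu, \qquad j = 0, \ldots, 4,
\end{equation*}
the integral being taken against the uniform product measure. Each $x_j$ is a
monotone game in $\M_p$ with $x_j(1) = 1$, and $x_j \in \M_p^{I_0}$ for
$j \neq 0$. Also $x_3(f) = \ell_+(f_B)$ and $x_4(f) = \ell_-(f_B)$.

Let ${\rm med}$ be the median of $x_0, \ldots, x_4$. It belongs to $\M_p$ by the
remark after Lemma \ref{closure}. The permutations of the five blocks preserve
$\lambda$, permute the $x_j$, and fix ${\rm med}$. Moreover $I \setminus I_0$ is
null for $x_0$. So efficiency gives
\begin{equation}\label{known}
\varphi x_0(I_0) = 1\qquad\mbox{and}\qquad \varphi({\rm med})(I_0) = \tfrac{1}{5}.
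\end{equation}

Next we turn the utilities into games. Let $t := (x_2 - x_1)^+$, and for
$g \in \{a,b\}$ let
\begin{equation*}
z_g(f) := \Delta_{u_g}(t(f), f_B).
\end{equation*}
We have $t \in \M_p^{I_0}$ and $t(1) = 0$. Each of the two infima in the
definition of $\Delta_{u_g}$ is of the form treated in Lemma \ref{closure}, since
$K$ is compact and the coefficient of $t$ is bounded on $K$. So
$z_g \in \M_p^{I_0}$, and $|z_g| \leq t$. Put $c := \min((x_0 - x_1)^+, t)$ and
\begin{equation*}
w_g := \frac{c\,z_g}{t},
\end{equation*}
with the convention that $w_g = 0$ where $t = 0$. The function
$q(r,\tau) := \max_{|\alpha| \leq 2}(2\alpha r - \alpha^2\tau)$ is Lipschitz on
$\R^2$, vanishes at the origin, and equals $r^2/\tau$ when $\tau > 0$ and
$|r| \leq 2\tau$. Hence
\begin{equation*}
w_g = \tfrac{1}{4}\big(q(c + z_g, t) - q(c - z_g, t)\big).
\end{equation*}
By Lemma \ref{closure}, this shows that $w_g \in \M_p$. It also exhibits $w_g$
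as a Lipschitz function of $x_0$ and of the games $x_1, t, z_g \in \M_p^{I_0}$.

Every game in the rest of the proof comes with a representation $\Phi(x_0,z)$ of
this kind, as in Lemma \ref{local} with $N = I_0$. Such representations pass to
linear combinations, and to images under measure preserving automorphisms that
fix $I_0$ pointwise. By the {\it slope} of the game at $(s,f)$ we mean the
derivative of the piecewise linear function $s \mapsto \Phi(s,z(f))$. Thus the
slope of $w_g$ is $z_g(f)/t(f)$ if $x_1(f) < s < x_2(f)$, and it is $0$
elsewhere, apart from the break points.

Let $\theta_g$ be the automorphism that acts as $g$ on $B$ and as the identity
off $B$, and define
\begin{equation*}
W := \sum_{g \in \{a,b\}}\big((\theta_g)_*w_g - w_g\big).
\end{equation*}
Since $\theta_g$ preserves $\lambda$ and $I_0$, symmetry gives
$\varphi W(I_0) = 0$. On the other hand, replacing $f$ by
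$f \circ \theta_g^{-1}$ leaves $x_0$, $x_1$, and $x_2$ unchanged and replaces
$f_B$ by $gf_B$. Fix $f$ and $s$ with $x_1(f) < s < x_2(f)$, and abbreviate
$t = t(f)$ and $y = y(t,f_B)$. Using Lemma \ref{envelope}, Lemma
\ref{equivariant}, and Proposition \ref{utilities} in turn, we see that the
slope of $W$ at $(s,f)$ is
\begin{eqnarray*}
\sum_g \frac{\Delta_{u_g}(t,gf_B) - \Delta_{u_g}(t,f_B)}{t}
&\geq& \sum_g \big(u_g(y(t,gf_B)) - \delta - u_g(y)\big)\\
&\geq& \sum_g \big(u_g(gy) - 2\delta - u_g(y)\big)\\
&\geq& \kappa\|y\|^p - 4\delta.
\end{eqnarray*}
If in addition
\begin{equation}\label{order}
x_3(f) \leq x_1(f) < s < x_2(f) \leq x_4(f),
\end{equation}
then $|\ell_+(f_B) - \ell_-(f_B)| \geq t$, and Lemma \ref{far} gives
$\kappa\|y\|^p \geq \gamma$. So the slope of $W$ is always at least $-4\delta$,
and it is at least $\gamma - 4\delta$ when (\ref{order}) holds.

Finally, let $\rho$ run over the 24 permutations of the blocks
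$I_1, \ldots, I_4$, and put
\begin{equation*}
Z := \sum_\rho \rho_*W + 96\,\delta\, x_0 - \gamma\,{\rm med}.
\end{equation*}
The slope of ${\rm med}$ is $1$ when $s$ lies strictly between the second and
third smallest of $x_1(f), \ldots, x_4(f)$, and it is $0$ elsewhere, apart from
the break points. In the former case (\ref{order}) holds with
$f \circ \rho^{-1}$ in place of $f$ for some $\rho$. Therefore the slope of $Z$
is never negative, and Lemma \ref{local} yields $\varphi Z(I_0) \geq 0$. But
$\varphi(\rho_*W)(I_0) = \varphi W(I_0) = 0$ for each $\rho$, so (\ref{known})
gives
\begin{equation*}
\varphi Z(I_0) = 96\,\delta - \frac{\gamma}{5} < 0.
\end{equation*}
This contradiction completes the proof.
\end{proof}

\section{On cores that are compact in $L_\infty$}

The argument above needs the uniform convexity of $L_p$. We now show that its
conclusion fails for $p = \infty$. The reason is that a compact set of bounded
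densities can be evaluated at individual players, so that a random sequence of
players singles out one of its points.

\begin{theo}\label{positive}
There is a $\lambda$-value $\varphi$ on $\M_\infty$ such that $\varphi v_C$
belongs to the core of $v_C$ for every $C \in \K_\infty$. Consequently, for
$1 \leq p \leq \infty$, the space $\M_p$ admits a $\lambda$-value if and only if
$p = \infty$.
\end{theo}

\begin{proof}
Let $C \in \K_\infty$, and let $V$ be a separable closed subspace of
$L_\infty(\lambda)$ that contains $C$. Choose Borel representatives for the
members of a countable dense $\mathbb{Q}$-linear subspace of $V$. For every $i$
outside a set of measure zero, evaluation at $i$ is $\mathbb{Q}$-linear and
contractive on this subspace, so it extends to a functional
${\rm ev}_i \in V^*$. Put ${\rm ev}_i := 0$ for the remaining $i$. For each
$\mu \in V$, the function $i \mapsto {\rm ev}_i(\mu)$ is a Borel representative
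of $\mu$. Hence different choices, including different choices of $V$, give
functionals that agree on $C$ for almost every $i$.

Let $i_1, i_2, \ldots$ be independent random players with distribution
$\lambda$. Almost surely $\sup_n |{\rm ev}_{i_n}(\mu)| = \|\mu\|_\infty$ for all
$\mu \in V$, since it is enough to check this on a countable dense set. Let
$C_0 := C$, and let $C_n$ be the set of minimizers of ${\rm ev}_{i_n}$ on
$C_{n-1}$. These are decreasing nonempty compact faces of $C$, and almost surely
their intersection is a single point $e_C$, which is extreme in $C$. By the
measurable maximum theorem \cite[Theorem 18.19]{ab}, each $C_n$ has a measurable
selection. These selections converge to $e_C$, so $e_C$ is measurable. Let
$s(C) \in C$ be its expectation.

Almost surely $e_{C+D} = e_C + e_D$, and $e_{\alpha C} = \alpha e_C$ for
$\alpha \geq 0$. As $v_C$ determines $C$, the formula
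\begin{equation*}
\varphi(v_C - v_D)(S) := \int_S \big(s(C) - s(D)\big)\dd\lambda
\end{equation*}
defines a linear map on $\M_\infty$. It is efficient because $s(C) \in C$. If
$\theta$ preserves $\lambda$, then $\theta_*v_C = v_{C \circ \theta}$, and
$(\theta i_n)$ has the same distribution as $(i_n)$. So
$s(C \circ \theta) = s(C) \circ \theta$, and $\varphi$ commutes with $\theta_*$.

To prove positivity, suppose $v_C - v_D$ is monotone. The formulas for $v_C$ and
$v_D$ define continuous functions on $L_2(\lambda)$, and by truncation their
difference is nondecreasing there. In a normed space, every extreme point of a
compact convex set is a limit of exposed points; this is Klee's theorem
\cite{klee} combined with Milman's converse to the Krein-Milman theorem. Apply
it in $L_2(\lambda)$ to the extreme point $e_C + e_D$ of $C + D$. We obtain
$f_n \in L_2(\lambda)$ such that $\mu \mapsto \int f_n\mu \dd\lambda$ has unique
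minimizers $\mu_n$ on $C$ and $\nu_n$ on $D$, and
$\mu_n + \nu_n \to e_C + e_D$. These minimizers are the Gateaux derivatives of
$v_C$ and $v_D$ at $f_n$, so $\mu_n \geq \nu_n$. Along a subsequence,
$\mu_n \to \mu \in C$ and $\nu_n \to \nu \in D$, with $\mu \geq \nu$ and
$\mu + \nu = e_C + e_D$. Applying ${\rm ev}_{i_1}, {\rm ev}_{i_2}, \ldots$ to the
last equation shows inductively that $\mu \in C_n$ and $\nu \in D_n$ for all
$n$. Thus $e_C = \mu \geq \nu = e_D$ almost surely, and $s(C) \geq s(D)$.

Lastly, suppose $N$ is null for $w = v_C - v_D$, and let $L$ bound $C$ and $D$
in $L_\infty$. Then the two games $S \mapsto L\lambda(S \setminus N) \pm w(S)$
are monotone. Since $\varphi$ fixes the measure
$S \mapsto \lambda(S \setminus N)$, positivity gives $\pm\varphi w(N) \geq 0$.
So $\varphi$ is a $\lambda$-value. The last assertion of the theorem now follows
from Theorem \ref{main}.
\end{proof}

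We have not determined whether the games with cores compact in $L_\infty$ admit
a fully symmetric value. Nor do our results cover the intermediate class of
cores that are bounded in $L_\infty$ but compact only in $L_1$.

\section{Application: Markets with infinitely many commodities}

\subsection{Market games}
An {\it ideal coalition} is a Borel function $f: I \to [0,1]$. Following the
approach of \cite{as, hart77}, we call $v$ a {\it market game} if it extends to
a function on the ideal coalitions that is nondecreasing, concave, and
homogeneous of degree one, and that is a uniform limit of continuous functions
of finitely many integrals $\int f \dd\nu$ against nonatomic measures $\nu$.
This class is invariant under all automorphisms.

Each $v_C$ with $C \in \K_p$ is a market game, because minimizing over a finite
$\epsilon$-net in $C$ approximates $v_C$ to within $\epsilon$. It also comes from
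a market of the simplest kind. Let $(\mu_n)$ be a dense sequence in $C$. Suppose
there are countably many commodities, trader $i$ is endowed with $\mu_n(i)$
units of the $n$th one, and every trader has the Leontief utility
$(x_n) \mapsto \inf_n x_n$. The total utility that a coalition $S$ can attain by
redistributing its endowment is at most
$\inf_n \int_S \mu_n \dd\lambda = v_C(S)$, and equal division attains this
bound.

\subsection{Nonexistence of a value}
We can now answer the question raised in the introduction.

\begin{coro}\label{markets}
Let $\mathcal{Q}$ be a linear space of differences of monotone games that is
invariant under all automorphisms and contains $\M_p$ for some $\lambda$ and
some $p < \infty$. Then there is no value on $\mathcal{Q}$. In particular, there
is no value on the space spanned by the market games, or on the space spanned by
the games of Leontief markets with countably many commodities.
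\end{coro}

\begin{proof}
Suppose $\varphi$ is a value on $\mathcal{Q}$. By Theorem \ref{main}, it is
enough to show that its restriction to $\M_p$ is a $\lambda$-value. Only the
condition on null coalitions needs to be checked, and the argument for it is
standard. Let $N$ be null for $v \in \M_p$.

If $N$ is uncountable, split it into uncountable coalitions $N_1$, $N_2$, and
$N_3$. By the Borel isomorphism theorem, there are automorphisms that fix
$I \setminus N$ pointwise and carry $N_1$ onto $N_2$, onto $N_3$, and onto
$N_1 \cup N_2$. They all fix $v$, so
\begin{equation*}
\varphi v(N_1) = \varphi v(N_2) = \varphi v(N_3) = \varphi v(N_1) + \varphi v(N_2).
\end{equation*}
Hence $\varphi v(N) = 0$. If $N$ is countable, choose an uncountable coalition
$N'$ disjoint from $N$ with $\lambda(N') = 0$. Both $N'$ and $N \cup N'$ are null
for $v$, so $\varphi v(N) = 0$ by the previous case.
\end{proof}

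Thus no refinement of the constructions in \cite{hart80, mertens, neyman01}, by
generalized limits or otherwise, can produce a value or a measure-based value
for all markets.

\end{document}
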